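\documentclass{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\NAT}{\mathbb{N}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\PS}{\mathcal{P}}
\newcommand{\US}{\mathcal{U}}
\newcommand{\AS}{\mathcal{A}}
\newcommand{\DS}{\mathcal{D}}
\newcommand{\CS}{\mathcal{C}}
\newcommand{\TU}{\mathcal{T}_{\US}}
\newcommand{\Rbits}{\RS_{\m{bits}}}
\newcommand{\POP}{\textup{POP}\ensuremath{^{\ast}}}
\newcommand{\mrk}[1]{#1^{\sharp}}
\newcommand{\dl}{\operatorname{dl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\COM}{\operatorname{com}}
\newcommand{\nrm}{\operatorname{nrm}}
\newcommand{\safe}{\operatorname{safe}}
\newcommand{\rc}{\operatorname{rc}^{\m{i}}_{\RS}}
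\newcommand{\gsq}{>_{\m{pop}}}
\newcommand{\geqsq}{\geqslant_{\m{pop}}}
\newcommand{\gpop}{>_{\m{pop*}}}
\newcommand{\geqpop}{\geqslant_{\m{pop*}}}
\newcommand{\gpopp}{>^{\pi}_{\m{pop*}}}
\newcommand{\geqpopp}{\geqslant^{\pi}_{\m{pop*}}}
\newcommand{\gpopmul}{>^{\m{mul}}_{\m{pop*}}}
\newcommand{\geqpopmul}{\geqslant^{\m{mul}}_{\m{pop*}}}
\newcommand{\gmul}{>^{\m{mul}}}
\newcommand{\geqmul}{\geqslant^{\m{mul}}}
\newcommand{\eqs}{\approx_{\m{s}}}

\begin{document}

\title{Dependency Pairs and Polynomial Path Orders by Counting Calls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Avanzini and Moser proved that polynomial path orders, applied to weak
innermost dependency pairs, yield polynomial bounds on the innermost runtime
complexity of constructor rewrite systems. We give a short and self-contained
proof of their theorem that counts function calls directly. The proof supplies
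an explicit degree, works under a weaker non-duplication condition, and gives
polytime computability without any assumption on sorts.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

The \emph{runtime complexity} of a term rewrite system (TRS for short) tells us
how many steps it may take to evaluate a function on data of a given size. Two
syntactic tools for bounding it are the \emph{polynomial path order} \POP\
of~\cite{AM08}, which restricts the multiset path order along the lines of
predicative recursion~\cite{BC92}, and the \emph{weak dependency pairs} of
Hirokawa and Moser~\cite{HM08}. Avanzini and Moser combined the two
in~\cite{AM09}. Their main result, Theorem~5.11 of the arXiv version, concerns
a constructor TRS whose weak innermost dependency pairs are non-duplicating and
whose usable rules decrease under a strongly linear interpretation. If, after a
safe argument filtering, \POP\ orients the pairs strictly and the usable rules
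weakly, then the innermost runtime complexity is polynomially bounded.

Their motivating example, which comes from~\cite{FGMSTZ07}, will accompany us
as well. The TRS $\Rbits$ computes the length of the binary expansion of a
number given in unary:
\begin{alignat*}{4}
1\colon\; && \m{half}(\m0) &\to \m0 &
4\colon\; && \m{bits}(\m0) &\to \m0\\
2\colon\; && \m{half}(\m s(\m0)) &\to \m0 &
5\colon\; && \m{bits}(\m s(\m0)) &\to \m s(\m0)\\
3\colon\; && \m{half}(\m s(\m s(x))) &\to \m s(\m{half}(x)) &\qquad
6\colon\; && \m{bits}(\m s(\m s(x))) &\to \m s(\m{bits}(\m s(\m{half}(x))))
\end{alignat*}
The order alone cannot handle rule~6, because $\m{half}$ occurs in the argument
of the recursive call. With dependency pairs, $\m{half}$ can be filtered away.

The proof in~\cite{AM09} is long. It translates terms into sequences by
predicative interpretations and embeds rewrite steps into finite approximations
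of a second path order. The descents of that order are bounded by a result of
Arai and Moser~\cite{ArM05}. Further constructions deal with normal forms that
are not values and with compound symbols, and the weight gap principle
of~\cite{HM08} accounts for the usable rules. The later soundness proofs for
\POP~\cite{AM13} and for the small polynomial path order~\cite{AEM12}, both as
direct methods, also go through an embedding into an order on sequences.

We prove the theorem without any of these ingredients. The observation behind
our proof is that the order need not control the growth of arguments, since the
other hypotheses already do so. By non-duplication and the strongly linear
interpretation, a call outweighs its caller by at most a constant. The order
then only has to limit the number of recursive calls. It allows at most one
such call per pair, and it makes the multiset of the sizes of the normal
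arguments decrease in that call. Only polynomially many multisets are
available for this descent. Marked symbols that the filtering collapses may
recurse several times, but for them the total filtered size decreases. An
induction along the precedence completes the argument.

The general plan is not new. Bonfante, Marion and Moyen~\cite{BMM11} bound call
trees rank by rank, using a path order for the number of calls and a
quasi-interpretation for their size. Closest to our argument is the work of
Baillot, Dal Lago and Moyen~\cite{BDM06}, who do this without memoisation for
programs with at most one recursive call per rule. These results presuppose a
quasi-interpretation and a product path order for the whole program, and so
they do not cover the present theorem. Our decomposition of derivations is a
form of the chain trees of~\cite{NEG11}. The estimate on weights is the idea
underlying the weight gap principle~\cite{HM08,HM11}, and deriving time and
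size bounds from each other in turn is familiar from~\cite{BEFFG14}. What we
add is that this plan suffices for \POP\ with argument filterings. None of the
cited results is used in our proofs.

The theorem has a consequence in implicit complexity theory: the computed
functions are polytime computable. In~\cite[Theorem~5.14]{AM09} this is shown
for orthogonal and completely defined systems over a simple sorted signature.
Sorts can be avoided by appealing to graph rewriting~\cite{DM09,AM10}, as
in~\cite{AM13}. We show that under the present hypotheses sharing is
unnecessary too, because all reachable terms have polynomial size.

Section~\ref{s:prelim} fixes notation. In Section~\ref{s:dp} we split
derivations into calls, and in Section~\ref{s:pop} we determine what the order
says about a single dependency pair. The theorem is proved in
Section~\ref{s:main}. Section~\ref{s:concl} concludes, and the Appendix
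contains the proof of polytime computability.

\section{Innermost Rewriting and Runtime Complexity}\label{s:prelim}

For the basics of rewriting see~\cite{BN98}. Throughout, $\RS$ is a finite TRS
over a finite signature. The roots of its left-hand sides form the set $\DS$ of
\emph{defined symbols}, and the other symbols form the set $\CS$ of
\emph{constructors}. A \emph{value} is a term built from constructors and
variables. A term $f(v_1,\dots,v_n)$ is \emph{basic} if $f\in\DS$ and all $v_i$
are values. We assume that $\RS$ is a \emph{constructor TRS}, that is, its
left-hand sides are basic. The \emph{size} $|t|$ counts the occurrences of
function symbols and variables in $t$.

A step is \emph{innermost} if the arguments of its redex are normal forms. We
write $\dl(t)\in\NAT\cup\{\infty\}$ for the supremum of the lengths of the
innermost $\RS$-derivations from $t$; termination is not assumed. The
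\emph{innermost runtime complexity} of $\RS$ is
\[
  \rc(n) := \sup\{\dl(t) \mid t \text{ is basic and } |t|\leqslant n\}.
\]

A rule $l\to r$ is \emph{non-duplicating} if no variable occurs more often in
$r$ than in $l$. A \emph{strongly linear interpretation} (SLI for short) $\AS$
interprets each symbol $f$ over $\NAT$ as $x_1+\dots+x_n+c_f$ with
$c_f\in\NAT$. We write $l>_\AS r$ if $l$ evaluates to a greater number than $r$
under every assignment.

Given a relation $>$ and an equivalence $\approx$, the \emph{multiset
extension} is defined as usual. We have $M\geqmul N$ if $M=X\uplus Z$ and
$N=Y\uplus Z'$, where $Z$ and $Z'$ coincide up to $\approx$ and each $y\in Y$
satisfies $x>y$ for some $x\in X$. We have $M\gmul N$ if this holds with
$X\neq\varnothing$. On finite multisets of natural numbers, $\gmul$ is a strict
order and $\geqmul$ is its reflexive closure.

\section{Calls in the Dependency Pair Method}\label{s:dp}

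We first recall weak innermost dependency pairs and usable rules~\cite{HM08}.
Every right-hand side can be written uniquely as
$C\langle u_1,\dots,u_n\rangle$, where the context $C$ contains no defined
symbol and each $u_i$ has a defined root. We call the $u_i$ the
\emph{components} of the rule. For $f\in\DS$ let $\mrk f$ be a fresh
\emph{marked} symbol, and let $\mrk t$ be $t$ with its root marked.

\begin{definition}
The set $\PS$ of \emph{weak innermost dependency pairs} contains the rule
\[
  \mrk l\to\COM(\mrk{u_1},\dots,\mrk{u_n})
\]
for each rule $l\to C\langle u_1,\dots,u_n\rangle$ of $\RS$. For $n=1$, $\COM$
is the identity. Otherwise it is a fresh constructor, called a \emph{compound
symbol}. A defined symbol is \emph{usable} if it occurs in an argument of a
component or, inductively, in the right-hand side of a rule whose left-hand
side has a usable root. The set $\US$ of \emph{usable rules} consists of the
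rules of $\RS$ whose left-hand side has a usable root.
\end{definition}

Let $\TU$ be the set of terms in which all defined symbols are usable. It
contains the values and the arguments of all components. Every step from a term
in $\TU$ uses a rule of $\US$ and leads to a term in $\TU$.

\begin{example}\label{ex:bits}
The pairs of $\Rbits$ are
\begin{align*}
\mrk{\m{half}}(\m0)&\to\m c_1 & \mrk{\m{bits}}(\m0)&\to\m c_3\\
\mrk{\m{half}}(\m s(\m0))&\to\m c_2 & \mrk{\m{bits}}(\m s(\m0))&\to\m c_4\\
\mrk{\m{half}}(\m s(\m s(x)))&\to\mrk{\m{half}}(x) &
\mrk{\m{bits}}(\m s(\m s(x)))&\to\mrk{\m{bits}}(\m s(\m{half}(x))).
\end{align*}
Rules 1--3 are usable. They decrease under the SLI with $c_{\m0}=0$ and
$c_{\m s}=c_{\m{half}}=1$.
\end{example}

We call $\PS$ \emph{componentwise non-duplicating} if $l\to u$ is
non-duplicating whenever $u$ is a component of a rule with left-hand side $l$.
This certainly holds if $\PS$ is non-duplicating. From now on we assume:
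\begin{equation}\label{h:weight}\tag{H1}
\PS \text{ is componentwise non-duplicating, and } \US\subseteq{>_\AS}
\text{ for an SLI } \AS.
\end{equation}

An SLI may assign $0$ to some symbols. We therefore pass to a \emph{weight}
that also bounds the size. Fix $K\geqslant1$ with $K\geqslant|r|$ for all
right-hand sides $r$ of $\RS$. Let $c(t)$ be the sum of the $c_f$ over all
occurrences of function symbols $f$ in $t$, and set
\[
  w(t) := |t|+K\cdot c(t).
\]
Then $|t|\leqslant w(t)=O(|t|)$. Fix $\Delta\geqslant1$ with
$\Delta\geqslant w(r)$ for all right-hand sides $r$ of $\RS$.

\begin{lemma}\label{l:weight}
Every $\US$-step decreases the weight. If $u$ is a component of a rule with
left-hand side $l$, then $w(u\sigma)\leqslant w(l\sigma)+\Delta$ for all
substitutions $\sigma$.
\end{lemma}
\begin{proof}
Applying $\sigma$ adds $w(x\sigma)-1\geqslant0$ to the weight for each
occurrence of a variable $x$. So if $l\to u$ is non-duplicating, then
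\begin{equation}\label{e:nondup}
  w(u\sigma)-w(u)\leqslant w(l\sigma)-w(l).
\end{equation}
This gives the second claim. Now let $l\to r$ be usable. In $l>_\AS r$,
assigning a large number to one variable and $0$ to the others shows that the
rule is non-duplicating. Assigning $0$ to all variables shows $c(l)>c(r)$.
Hence $w(l)-w(r)\geqslant K+|l|-|r|>0$, and $w(l\sigma)>w(r\sigma)$
by~\eqref{e:nondup}. Since weights are additive, the decrease persists in every
context.
\end{proof}

\begin{definition}
A \emph{call} is a term $f(v_1,\dots,v_m)$ where $f\in\DS$ and the $v_j$ are
normal forms in $\TU$. A call $t$ \emph{unfolds} to $(t_1,\dots,t_n)$ if
$t=l\sigma$ for a rule $l\to C\langle u_1,\dots,u_n\rangle$, and each $t_i$
results from $u_i\sigma$ by rewriting its arguments to normal form with
innermost steps.
\end{definition}

Basic terms are calls. In an unfolding, $\sigma$ maps the variables of $l$ to
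normal forms in $\TU$. Thus the arguments of $u_i\sigma$ lie in $\TU$, and only
$\US$-steps lead from $u_i\sigma$ to $t_i$. In particular $t_i$ is a call with
the same root as $u_i$.

\begin{lemma}\label{l:unfold}
If a call $t$ has an innermost derivation of length $\ell\geqslant1$, then $t$
unfolds to some $(t_1,\dots,t_n)$ such that $w(t_i)\leqslant w(t)+\Delta$ for
all $i$ and
\[
  \ell\leqslant 1+\sum_{i=1}^n\bigl(w(t)+\Delta+\dl(t_i)\bigr).
\]
\end{lemma}
\begin{proof}
The first step takes place at the root, say
$t=l\sigma\to C\sigma[u_1\sigma,\dots,u_n\sigma]$. The context $C\sigma$
consists of constructors and normal forms. So the other $\ell-1$ steps split
into innermost derivations from the terms $u_i\sigma$. The $i$th of these
performs $\US$-steps in the arguments, and it can rewrite the root only once
the arguments are normal. If it stops earlier, we prolong it until they are,
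which is possible as $\US$-steps decrease the weight. Let $t_i$ be the call so
reached. By Lemma~\ref{l:weight}, both $w(t_i)$ and the number of steps leading
to $t_i$ are at most $w(u_i\sigma)\leqslant w(t)+\Delta$. At most $\dl(t_i)$
steps follow.
\end{proof}

\section{The Polynomial Path Order on Dependency Pairs}\label{s:pop}

We use \POP\ exactly as it is defined in~\cite{AM09}. For the purposes of the
order, marked symbols count as defined and compound symbols as constructors.
The argument positions of each symbol are divided into \emph{normal} and
\emph{safe} ones, and all positions of a constructor are safe. We write
$\nrm(t)$ and $\safe(t)$ for the multisets of normal and of safe arguments
of~$t$.

A \emph{precedence} is a preorder on the symbols, with strict part $\succ$ and
equivalence $\approx$. It is required to be \emph{admissible}: no constructor
is above or equivalent to a defined symbol. We write $s\eqs t$ if $s=t$, or if
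$s=f(s_1,\dots,s_n)$ and $t=g(t_1,\dots,t_n)$ with $f\approx g$ and
$s_i\eqs t_{\tau(i)}$ for all $i$. Here $\tau$ is a permutation that sends
normal positions to normal ones and safe positions to safe ones. Below,
$\geqsq$ and $\geqpop$ are the unions of $\gsq$ and $\gpop$ with $\eqs$.

\begin{definition}
Let $s=f(s_1,\dots,s_n)$. The auxiliary relation $s\gsq t$ holds if
\begin{itemize}
\item[(a1)] $s_i\geqsq t$ for some $i$, where $i$ is normal if $f$ is defined;
  or
\item[(a2)] $f$ is defined, $t=g(t_1,\dots,t_m)$, $f\succ g$, and
  $s\gsq t_j$ for all $j$.
\end{itemize}
The \emph{polynomial path order} $s\gpop t$ holds if $s\gsq t$, or
\begin{itemize}
\item[(b1)] $s_i\geqpop t$ for some $i$; or
\item[(b2)] $f$ is defined, $t=g(t_1,\dots,t_m)$, $f\succ g$, and
  $s\gpop t_{j_0}$ for a safe position $j_0$, while for each $j\neq j_0$ either
  $s\gsq t_j$, or $j$ is safe and $t_j$ is a proper subterm of $s$; or
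\item[(b3)] $t=g(t_1,\dots,t_m)$, $f\approx g$, $\nrm(s)\gpopmul\nrm(t)$, and
  $\safe(s)\geqpopmul\safe(t)$.
\end{itemize}
\end{definition}

Below a value, the order is only the subterm relation up to $\eqs$.

\begin{lemma}\label{l:value}
Let $s$ be a value, $s\geqpop t$, and $\theta$ a substitution. Then $t$ is a
value. Moreover $|s\theta|=|t\theta|$ if $s\eqs t$, and $|s\theta|>|t\theta|$
if $s\gpop t$.
\end{lemma}
\begin{proof}
The relation $\eqs$ is closed under substitutions and preserves size. By
admissibility it also preserves values. Suppose $s\gpop t$. The root of $s$ is
a constructor, which excludes (a2) and (b2). It also excludes (b3), as
$\nrm(s)$ is empty. So $s_i\geqpop t$ for an argument $s_i$ of $s$, and
induction on $s$ applies.
\end{proof}

An \emph{argument filtering} $\pi$ assigns to each symbol $f$ either one of its
argument positions, in which case $f$ is \emph{collapsed}, or an increasing
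list of such positions. It acts on terms by $\pi(x)=x$ and
\[
\pi(f(t_1,\dots,t_n))=
\begin{cases}
\pi(t_i) & \text{if } \pi(f)=i,\\
f(\pi(t_{i_1}),\dots,\pi(t_{i_m})) & \text{if } \pi(f)=[i_1,\dots,i_m].
\end{cases}
\]
The positions that are kept remain normal or safe as they were. Filtering maps
values to values, and $\pi(t\sigma)=\pi(t)\sigma_\pi$ for
$\sigma_\pi(x):=\pi(x\sigma)$. The filtering is \emph{safe} if
$\pi(\m c)=[1,\dots,n]$ for every $n$-ary compound symbol $\m c$. We write
$s\gpopp t$ for $\pi(s)\gpop\pi(t)$, and similarly for $\geqpopp$. Our second
standing assumption is:
\begin{equation}\label{h:order}\tag{H2}
\pi \text{ is safe,}\qquad \PS\subseteq{\gpopp},\qquad
\US\subseteq{\geqpopp}.
\end{equation}

\begin{definition}
The \emph{rank} of $f\in\DS$ is $\rk(f):=0$ if $\mrk f$ is collapsed, and
otherwise
\[
  \rk(f):=1+\max\bigl(\{0\}\cup
  \{\rk(g)\mid g\in\DS,\ \mrk f\succ\mrk g\}\bigr).
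\]
For a term $t$ with root $f\in\DS$ we set $\rk(t):=\rk(f)$ and
$\bar t:=\pi(\mrk t)$.
\end{definition}

\begin{example}[Example~\ref{ex:bits} continued]\label{ex:orient}
Let $\pi(\m{half})=1$, and filter nothing else. Declare the arguments of
$\mrk{\m{half}}$ and $\mrk{\m{bits}}$ normal, and place both symbols above the
$\m c_i$. The last pair becomes
$\mrk{\m{bits}}(\m s(\m s(x)))\gpop\mrk{\m{bits}}(\m s(x))$, which holds
by~(b3). Rule~3 becomes $\m s(\m s(x))\geqpop\m s(x)$. The other constraints
of~\eqref{h:order} are as easy, and both defined symbols have rank~$1$.
\end{example}

The next lemma contains all we need to know about the inclusion
$\PS\subseteq{\gpopp}$.

\begin{lemma}\label{l:shape}
Let $l\to C\langle u_1,\dots,u_n\rangle$ be a rule of $\RS$.
\begin{enumerate}
\item If $\rk(l)=0$, then each $\bar u_i$ is a value, each $u_i$ has rank $0$,
  and $\sum_i|\bar u_i\theta|<|\bar l\theta|$ for all substitutions $\theta$.
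\item If $\rk(l)>0$, then $\rk(u_i)\geqslant\rk(l)$ holds for at most one $i$.
  For this $i$ we have $\rk(u_i)=\rk(l)$ and
  $\nrm(\bar l)\gpopmul\nrm(\bar u_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $\pi$ is safe, we have $\bar l\gpop\COM(\bar u_1,\dots,\bar u_n)$. Note that
if $\rk(u_i)>0$, then $\bar u_i$ has a marked root and so is not a value. If
$\rk(l)=0$, then $\bar l$ is a filtered argument of $l$ and hence a value. The
first claim now follows from Lemma~\ref{l:value}.

Let $\rk(l)>0$. Then $\bar l$ has a marked root $\mrk f$, and its arguments are
values. By Lemma~\ref{l:value}, clauses (a1) and (b1) compare $\bar l$ with
values only. Suppose $\rk(u_i)\geqslant\rk(l)$. Then $\bar u_i$ has a marked
root $\mrk g$, and $\mrk f\succ\mrk g$ fails. Consequently:
\begin{itemize}
\item[$(\ast)$] $\bar u_i$ is not a proper subterm of $\bar l$, the relation
  $\bar l\gsq\bar u_i$ fails, and $\bar l\gpop\bar u_i$ can hold only by~(b3).
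\end{itemize}
If $n=1$, then $i$ is the only index and $\bar l\gpop\bar u_i$. Otherwise
$\bar l\gpop\m c(\bar u_1,\dots,\bar u_n)$ for a compound symbol $\m c$.
Clauses (a1) and (b1) do not yield this, as the right-hand side is not a value.
Clause (a2) is excluded by $(\ast)$, and (b3) by admissibility. Thus (b2)
applies, and $(\ast)$ forces $i=j_0$. In both cases $i$ is unique and
$\bar l\gpop\bar u_i$. By $(\ast)$ this is due to~(b3), which gives the
multiset decrease and $\mrk f\approx\mrk g$. Neither symbol is collapsed, so
the ranks are equal.
\end{proof}

\section{Counting Calls}\label{s:main}

Lemma~\ref{l:shape} speaks about components before their arguments are
evaluated. We first check that evaluation preserves the decrease it provides.

\begin{lemma}\label{l:eval}
Let $u\in\TU$ be such that $\pi(u)$ is a value, and let $\sigma$ map the
variables of $u$ to normal forms in $\TU$. If an innermost derivation leads
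from $u\sigma$ to a normal form $v$, then $|\pi(v)|\leqslant|\pi(u\sigma)|$.
\end{lemma}
\begin{proof}
We use induction on the length of the derivation, with a side induction on
$u$. If $u$ is a variable, then $v=u\sigma$. Let $u=g(u_1,\dots,u_m)$. The
derivation first rewrites each $u_j\sigma$ to a normal form $v_j$ and so
reaches $v':=g(v_1,\dots,v_m)$. If $\pi$ keeps the $j$th argument of $g$ or
collapses $g$ to it, then $\pi(u_j)$ is a value, and the induction hypothesis
gives $|\pi(v_j)|\leqslant|\pi(u_j\sigma)|$. Hence
$|\pi(v')|\leqslant|\pi(u\sigma)|$, and we are done if $v'=v$.

Otherwise the derivation continues with a root step $v'=l\tau\to r\tau$ by a
usable rule. Then $g$ is defined. As $\pi(u)$ is a value, $g$ must be
collapsed, and so $\pi(l)$ is a value. From $\pi(l)\geqpop\pi(r)$ and
Lemma~\ref{l:value} we see that $\pi(r)$ is a value and
$|\pi(r\tau)|\leqslant|\pi(v')|$. The induction hypothesis for the shorter
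derivation from $r\tau$ gives $|\pi(v)|\leqslant|\pi(r\tau)|$.
\end{proof}

Fix $k\geqslant1$ such that no marked symbol has more than $k$ normal
positions after filtering.

\begin{definition}
The \emph{potential} $\varphi(t)$ of a call $t$ is defined as follows. If
$\rk(t)=0$, then $\varphi(t):=|\bar t|$. If $\rk(t)>0$, let $M(t)$ be the
multiset of the sizes of the normal arguments of $\bar t$. Then $\varphi(t)$ is
the number of multisets $N$ of at most $k$ positive integers with
$M(t)\geqmul N$.
\end{definition}

In the second case $M(t)$ itself is counted, and every counted $N$ has all its
elements below $|t|$. Sorting $N$ and padding it with zeros gives a $k$-tuple
over $\{0,\dots,|t|-1\}$ that determines $N$. So in both cases
\begin{equation}\label{e:phi}
  1\leqslant\varphi(t)\leqslant|t|^k\leqslant w(t)^k.
\end{equation}

\begin{lemma}\label{l:potential}
If a call $t$ unfolds to $(t_1,\dots,t_n)$, then $\rk(t_i)\leqslant\rk(t)$ for
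all $i$, and
\[
  \sum_{i\,:\,\rk(t_i)=\rk(t)}\varphi(t_i)<\varphi(t).
\]
\end{lemma}
\begin{proof}
Let $l\to C\langle u_1,\dots,u_n\rangle$ and $\sigma$ be the rule and the
substitution used, so that $\bar t=\bar l\sigma_\pi$. Since $t_i$ and $u_i$
have the same root, the claim on ranks follows from Lemma~\ref{l:shape}.

Suppose $\rk(t)=0$. Then $\bar u_i=\pi(u)$ for an argument $u$ of $u_i$, and
$\bar t_i=\pi(v)$ for the normal form $v$ reached from $u\sigma$. As $\bar u_i$
is a value, Lemma~\ref{l:eval} gives
$\varphi(t_i)\leqslant|\bar u_i\sigma_\pi|$. By Lemma~\ref{l:shape}(1), the sum
of these numbers is less than $|\bar l\sigma_\pi|=\varphi(t)$.

Suppose $\rk(t)>0$. If the sum is empty, we are done by~\eqref{e:phi}.
Otherwise, by Lemma~\ref{l:shape}(2), it has a single index $i$, and
$\nrm(\bar l)\gpopmul\nrm(\bar u_i)$. The elements of $\nrm(\bar l)$ are
values. By Lemma~\ref{l:value} so are those of $\nrm(\bar u_i)$, and
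$M(t)\gmul M'$, where $M'$ is the multiset of the numbers $|s\sigma_\pi|$ for
$s\in\nrm(\bar u_i)$. Lemma~\ref{l:eval}, applied to each of these arguments,
gives $M'\geqmul M(t_i)$. Hence $M(t)\gmul M(t_i)$. So every multiset counted
for $t_i$ is counted for $t$, while $M(t)$ is counted for $t$ only. Thus
$\varphi(t_i)<\varphi(t)$.
\end{proof}

We can now prove the theorem of Avanzini and Moser. Its hypotheses are
\eqref{h:weight} and~\eqref{h:order}.

\begin{theorem}\label{t:main}
Let $\RS$ be a constructor TRS with weak innermost dependency pairs $\PS$ and
usable rules $\US$. Suppose that $\PS$ is non-duplicating, or merely
componentwise non-duplicating, and that $\US\subseteq{>_\AS}$ for an SLI $\AS$.
If $\PS\subseteq{\gpopp}$ and $\US\subseteq{\geqpopp}$ for a safe argument
filtering $\pi$, then $\rc$ is polynomially bounded. More precisely, if all
ranks are less than $h$, then $\rc(n)=O(n^d)$ for $d=(h+1)k^h$.
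\end{theorem}
\begin{proof}
Let $b\geqslant1$ bound the number of components of a rule. Define polynomials
with natural coefficients by
\[
  p_0(x):=0,\qquad q_j(x):=1+b\,(x+p_j(x)),\qquad
  p_{j+1}(x):=x^k\,q_j(x+\Delta x^k).
\]
We show by induction on $j$ that $\dl(t)\leqslant p_j(w(t))$ for all calls $t$
of rank less than $j$. For $j=0$ there is nothing to show. Assume the statement
for $j$. As $p_j(x)\leqslant p_{j+1}(x)$ for $x\geqslant1$, only calls $t$ of
rank $j$ remain to be considered. For these it suffices, by~\eqref{e:phi}, to
prove
\begin{equation}\label{e:main}
  \dl(t)\leqslant\varphi(t)\cdot q_j(W(t)),\qquad\text{where }
  W(t):=w(t)+\Delta\,\varphi(t).
\end{equation}

We prove~\eqref{e:main} by induction on $\varphi(t)$. Consider an innermost
derivation from $t$ of length $\ell\geqslant1$, and let $(t_1,\dots,t_n)$ be
given by Lemma~\ref{l:unfold}. Then
$w(t_i)\leqslant w(t)+\Delta\leqslant W(t)$ for all $i$. By
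Lemma~\ref{l:potential} there are two cases.
\begin{itemize}
\item If $\rk(t_i)<j$, then $\dl(t_i)\leqslant p_j(W(t))$ by the outer
  induction hypothesis.
\item If $\rk(t_i)=j$, then $\varphi(t_i)\leqslant\varphi(t)-1$, and so
  $W(t_i)\leqslant W(t)$. The inner induction hypothesis gives
  $\dl(t_i)\leqslant\varphi(t_i)\cdot q_j(W(t))$.
\end{itemize}
The potentials of the $t_i$ of rank $j$ add up to at most $\varphi(t)-1$.
Therefore Lemma~\ref{l:unfold} yields
\[
  \ell\leqslant 1+b\,\bigl(W(t)+p_j(W(t))\bigr)+(\varphi(t)-1)\,q_j(W(t))
  =\varphi(t)\cdot q_j(W(t)),
\]
which proves~\eqref{e:main}.

Every basic term $t$ is a call, so $\dl(t)\leqslant p_h(w(t))$ with
$w(t)=O(|t|)$. Finally, $\deg p_1=2k$ and $\deg p_{j+1}=k+k\deg p_j$ for
$j\geqslant1$. Hence $\deg p_h\leqslant(h+1)k^h$.
\end{proof}

The inclusion $\US\subseteq{\geqpopp}$ was used only in Lemma~\ref{l:eval}, and
only for rules whose left-hand side has a collapsed root. The other usable
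rules need not be oriented by $\geqpopp$ at all.

\begin{example}[Example~\ref{ex:orient} continued]
Theorem~\ref{t:main} shows that $\Rbits$ has polynomial innermost runtime
complexity. Now add the rules $\m{all}(\m0)\to\m{nil}$ and
$\m{all}(\m s(x))\to\m{cons}(\m{bits}(x),\m{all}(x))$. The new pair
\[
  \mrk{\m{all}}(\m s(x))\to\m c_5(\mrk{\m{bits}}(x),\mrk{\m{all}}(x))
\]
duplicates $x$, so the theorem as stated in~\cite{AM09} no longer applies. But
neither component duplicates $x$, and the usable rules are unchanged. Making
$\mrk{\m{all}}$ the greatest symbol, with a normal argument, orients both new
pairs. So Theorem~\ref{t:main} still applies.
\end{example}

Some restriction on duplication is needed, as the next example shows. It also
shows that a symbol of rank $0$ may indeed make several recursive calls.

\begin{example}
Consider the constructor TRS
\begin{align*}
\m f(\m s(x),y)&\to\m f(x,\m s(\m d(y,y))) & \m g(x)&\to\m0\\
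\m f(\m0,y)&\to\m g(\m h(y)) &
\m h(\m s(\m d(x,y)))&\to\m d(\m h(x),\m h(y)).
\end{align*}
Only the rule for $\m h$ is usable, and it decreases under an SLI with
$c_{\m s}=2$ and $c_{\m h}=1$. Let $\m c_1$ and $\m c_2$ be the compound
symbols of the pairs for $\m g$ and $\m h$. Then~\eqref{h:order} holds if we
take $\pi(\mrk{\m f})=[1]$ with this position normal, $\pi(\mrk{\m g})=[\,]$,
$\pi(\m h)=\pi(\mrk{\m h})=1$, $\mrk{\m f}\succ\mrk{\m g}\succ\m c_1$, and
$\m d\approx\m c_2$. However, the first rule duplicates $y$ inside one
component, and $\m f(\m s^n(\m0),\m0)$ needs more than $2^n$ steps.
\end{example}

We close with polytime computability. The following theorem is proved in the
Appendix. It contains~\cite[Theorem~5.14]{AM09}, where $\pi$ is to be read as
safe, since the proof given there invokes the main theorem.

\begin{theorem}\label{t:polytime}
Under the hypotheses of Theorem~\ref{t:main}, all terms reachable from a basic
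term $t$ by innermost steps have size polynomial in $|t|$, and a normal form of
$t$ can be computed in polynomial time. In particular, if $\RS$ is orthogonal,
then the functions computed by $\RS$ are polytime computable.
\end{theorem}

\section{Conclusion}\label{s:concl}

We have reproved the main theorem of~\cite{AM09} from two facts about the
unfolding of a call. The weight grows by at most a constant, and the potential
decreases among calls of equal rank. The second fact needs only the shape of
the oriented pairs, so no second order and no embedding are required. The first
fact rests on hypothesis~\eqref{h:weight}. Accordingly, our argument does not
replace the embedding in the results of~\cite{AM09} that lack this hypothesis,
namely the soundness of \POP\ as a direct method and the bound on relative root
steps. We have also not treated the refinement by dependency graphs.

\appendix

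\section{Appendix}

\begin{proof}[Proof of Theorem~\ref{t:polytime}]
Let $t=s_0\to s_1\to\dots\to s_\ell$ be an innermost derivation from a basic
term. We claim that every subterm of $s_j$ with a defined root has its
arguments in $\TU$ and has weight at most $w(t)+j\Delta$. This is clear for
$j=0$. Suppose it holds for $s_j$, and let the next step contract $l\sigma$ to
$r\sigma$. Subterms disjoint from the redex do not change. If a subterm with a
defined root properly contains the redex, then the redex lies in $\TU$. The
step is then a $\US$-step, so it keeps the arguments of that subterm in $\TU$
and lowers its weight. Lastly, a subterm of $r\sigma$ with a defined root lies
within $x\sigma$ for a variable $x$ of $l$, or within $u\sigma$ for a component
$u$. So its arguments are in $\TU$, and by Lemma~\ref{l:weight} its weight is
at most $w(l\sigma)+\Delta$. This proves the claim.

Every contracted redex $l\sigma$ therefore has size at most $w(t)+\ell\Delta$.
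As $|r\sigma|\leqslant|r|\cdot|l\sigma|\leqslant\Delta\,|l\sigma|$, we obtain
\[
  |s_\ell|\leqslant|t|+\ell\,\Delta\,(w(t)+\ell\Delta).
\]
By Theorem~\ref{t:main}, $\ell$ is polynomial in $|t|$, and hence so is
$|s_\ell|$. An innermost step can be found and performed in time polynomial in
the size of the current term. So innermost rewriting reaches a normal form of
$t$ in polynomial time. If $\RS$ is orthogonal, then it is confluent, and this
normal form is the only one.
\end{proof}

\end{document}
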